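\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\A}{\mathcal{A}}

\title{Short Proofs for the Algebraic Rank of Right-Angled and Relatively Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of R.~Kim: an infinite irreducible non-affine right-angled Coxeter group has algebraic rank $1$, and a relatively hyperbolic group with at least two peripheral subgroups has algebraic rank at most $1$. The first proof looks only at the first and last letters of reduced words. The second uses only the convergence property, and needs no hypothesis on the orders of peripheral elements.
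\end{abstract}

\section{Introduction}

The rank of a nonpositively curved manifold counts parallel Jacobi fields along its geodesics. For finite volume and bounded curvature, Ballmann (\cite{Bal}) and Burns--Spatzier (\cite{BurSpa}) showed that higher rank forces the universal cover to be a product or a symmetric space. Ballmann and Eberlein (\cite{BalEbe}) recovered the rank from the fundamental group, by means of an invariant that goes back to Prasad and Raghunathan (\cite{PraRag}). This \emph{algebraic rank} is at most $1$ when every finite index subgroup is covered by finitely many translates of its set of elements with virtually cyclic centralizer.

Kim (\cite{Kim}) asked whether algebraic rank also detects higher rank for $\CAT(0)$ spaces, and proved two main results. First, an infinite irreducible non-affine right-angled Coxeter group has algebraic rank $1$. His proof repairs a word one generator at a time, through a case analysis of cancellations, until it represents an essential element. It then applies Krammer's theorem on the centralizers of such elements (\cite{Kra}). Second, a relatively hyperbolic group has algebraic rank at most $1$ if it has at least two peripheral subgroups and one of them contains an element of infinite order. That proof uses separated horoballs and displacement estimates of Koubi and Xie, and treats torsion separately.

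The closest later result is due to Yang (\cite[Section 2]{Yan}): if a group acts properly with a contracting element, then right multiplication by a member of a fixed finite set makes any element contracting. This is more general than what we prove, and it gives a second route to both upper bounds. That route needs the geometry of contracting sets and Yang's extension lemma. It also needs a supply of contracting elements, which for Coxeter groups is provided by \cite{CapFuj} and \cite{BesFuj}.

The proofs below use none of these tools. In Section \ref{sec:ra} we fix two non-commuting generators $a,b$ and multiply an element on both sides, so that all of its reduced words begin with $a$, end with $b$ and contain every generator. A comparison of lengths shows that such an element has virtually cyclic centralizer. The upper bound rests only on Tits' solution of the word problem, and four translates suffice for every finite index subgroup. In Section \ref{sec:rh} the second theorem is obtained by a compactness argument on the boundary. We also recall how the statements on right-angled Artin groups, lattices and isolated flats follow.

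Several ingredients have precedents. Correcting an element by a member of a fixed finite set is the idea of the Abels--Margulis--Soifer lemma (\cite{AMS}), and Cumplido (\cite{Cum}) does this with normal forms in Artin--Tits groups. Hosaka (\cite[Section 2]{Hos}) controls the last letters of elements of right-angled Coxeter groups by multiplying by suitable generators. Lemma \ref{centralizer} is a special case of known descriptions of centralizers (\cite{Kra}, \cite{Bar}; compare \cite{Ser}), and Lemma \ref{pingpong} is a standard consequence of Tukia's work (\cite{Tuk}); we prove both directly. Separating the two limit points of a collapsing sequence by a multiplication is the usual way to find one hyperbolic element in a convergence group (see \cite[Lemma 2.1]{Gel}). We observe that it gives the whole covering statement.

\section{Algebraic Rank of Groups}

\begin{definition}
Let $\A_i(G)$ be the set of $g\in G$ whose centralizer $C_G(g)$ has a free abelian subgroup of finite index and of rank at most $i$. Let $r(G)$ be the least $i$ for which finitely many left translates of $\A_i(G)$ cover $G$, or $\infty$ if there is no such $i$. The \emph{algebraic rank} is
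\[
\rank(G)=\sup\{r(T) : T\leq G,\ [G:T]<\infty\}.
\]
\end{definition}

The set $\A_i(G)$ is invariant under conjugation. If $T$ has finite index in $G$, then $C_T(g)$ has finite index in $C_G(g)$ for $g\in T$, so
\begin{equation}\label{restrict}
\A_i(T)=T\cap \A_i(G).
\end{equation}
Hence $r(G)\leq r(T)$, and commensurable groups have the same algebraic rank (\cite[Proposition 2.1]{BalEbe}). An infinite torsion-free group has no finite centralizers, so it satisfies $r\geq 1$.

\section{Right-Angled Coxeter Groups and Artin Groups}\label{sec:ra}

\subsection{Coxeter Groups}

Let $(W,S)$ be a right-angled Coxeter system with $S$ finite, and assume that $W$ is infinite, irreducible and not affine. Let $\Delta$ be the graph on $S$ whose edges join the non-commuting pairs. By irreducibility $\Delta$ is connected, and it has at least three vertices because $W$ is neither finite nor infinite dihedral. We fix distinct generators $a,b,d$ such that $b$ is adjacent in $\Delta$ to both $a$ and $d$.

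Write $\ell$ for word length. A \emph{swap} in a word exchanges two consecutive letters that are distinct and commute. Tits' theorem (\cite[Section 3.4]{Dav}) says that a word is reduced if and only if no sequence of swaps produces a subword $ss$, and that any two reduced words for the same element are related by swaps.

\begin{definition}
For $w\in W$, let $L(w)$ be the set of first letters of reduced words for $w$, and $R(w)$ the set of last letters. Call $w$ \emph{full} if every generator occurs in its reduced words.
\end{definition}

Swaps never change the order of two non-commuting letters. Therefore neither $L(w)$ nor $R(w)$ contains both $a$ and $b$.

\begin{lemma}\label{product}
Suppose that $R(u)\cap L(v)=\emptyset$. Then $\ell(uv)=\ell(u)+\ell(v)$. If $u$ is full, then $uv$ is full and $L(uv)=L(u)$. If $v$ is full, then $uv$ is full and $R(uv)=R(v)$.
\end{lemma}

\begin{proof}
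Concatenate reduced words for $u$ and $v$, and perform any swaps. The letters that came from $u$ still form a reduced word for $u$, and likewise for $v$. So if a subword $ss$ appears, its first letter came from $u$ and its second from $v$. The second has passed every letter of $u$ to its right, so $s$ commutes with these letters and $s\in R(u)$. Symmetrically $s\in L(v)$, a contradiction. Hence the concatenation is reduced.

If $u$ is full, then so is $uv$. No letter of $v$ can be swapped to the front, since no generator commutes with all of $S$. Thus $L(uv)=L(u)$. The last assertion is symmetric.
\end{proof}

\begin{lemma}\label{centralizer}
If $x$ is full, $L(x)=\{a\}$ and $R(x)=\{b\}$, then $x\in\A_1(W)$.
\end{lemma}

\begin{proof}
Let $z\in C_W(x)$ be a shortest element of its coset $\langle x\rangle z$. We show that $\ell(z)<\ell(x)$, so that there are only finitely many such cosets. One of $a,b$ is not in $L(z)$. Replacing $x$ by $x^{-1}$ and exchanging $a$ with $b$ if necessary, we may assume that $b\notin L(z)$. Lemma \ref{product} gives $L(xz)=\{a\}$, and a second application gives $\ell(x^2z)=2\ell(x)+\ell(z)$.

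Consider the words made of a reduced word for $x$ followed by a reduced word for $xz$. Each reads $ba$ at the junction, where no swap is possible. So this set of words is closed under swaps, and it contains every reduced word for $x^2z$. Since $x^2z=zx^2$ has length $\ell(z)+2\ell(x)$, one of these words begins with a reduced word for $z$. Its first $\ell(x)$ letters represent $x$. If $\ell(z)\geq\ell(x)$, it follows that $\ell(x^{-1}z)<\ell(z)$, contrary to the choice of $z$.
\end{proof}

\begin{lemma}\label{ends}
Let $T$ have finite index in $W$. For all $s,t\in\{a,b\}$ there is a full element $h_{st}\in T$ with $L(h_{st})=\{s\}$ and $R(h_{st})=\{t\}$.
\end{lemma}

\begin{proof}
The word spelled by a walk in $\Delta$ admits no swaps, so it is the only reduced word for the element it represents. Let $p$ be spelled by a walk from $s$ to $d$ that visits every vertex. Choose $n\geq1$ such that
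\[
h_{ss}:=(p\,ab\,p^{-1})^n=p\cdot(ab)^np^{-1}
\]
lies in $T$. Since $b$ is adjacent to $d$, the factor $(ab)^np^{-1}$ is also spelled by a walk that visits every vertex, this time from $a$ to $s$. As $d\neq a$, Lemma \ref{product} shows that $h_{ss}$ is full and $L(h_{ss})=R(h_{ss})=\{s\}$. For $s\neq t$, the same lemma allows us to take $h_{st}=h_{ss}h_{tt}$.
\end{proof}

\begin{theorem}\label{cox}
If $W$ is an infinite irreducible non-affine right-angled Coxeter group, then $\rank(W)=1$. Moreover, each finite index subgroup $T$ is covered by four translates of $\A_1(T)$.
\end{theorem}

\begin{proof}
Let $g\in T$. Choose $s\in\{a,b\}\setminus L(g)$, and then $t\in\{a,b\}\setminus R(h_{as}g)$. By Lemma \ref{product}, applied twice, the element
\[
x=h_{as}\,g\,h_{tb}\in T
\]
is full, with $L(x)=\{a\}$ and $R(x)=\{b\}$. By Lemma \ref{centralizer} and \eqref{restrict}, $x$ lies in $\A_1(T)$, and so does its conjugate $h_{tb}h_{as}g$. Therefore
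\[
T=\bigcup_{s,t\in\{a,b\}}(h_{tb}h_{as})^{-1}\A_1(T),
\]
and $\rank(W)\leq1$. The group $W$ is finitely generated and linear over $\mathbb{R}$, so it has a torsion-free subgroup of finite index by Selberg's lemma. This gives $\rank(W)\geq1$.
\end{proof}

The application to lattices follows as in \cite{Kim}.

\begin{corollary}
Such a group $W$ is not commensurable to a uniform lattice in a non-compact connected semi-simple Lie group of higher rank.
\end{corollary}

\begin{proof}
These lattices have algebraic rank at least $2$ (\cite{PraRag}, \cite[Theorem 3.11]{BalEbe}), and algebraic rank is a commensurability invariant.
\end{proof}

\subsection{Algebraic Rank of Right-Angled Artin Groups}

Let $\Gamma$ be a nonempty finite simplicial graph with vertex set $I$. Let $A_\Gamma$ and $W_\Gamma$ be the right-angled Artin and Coxeter groups in which adjacent vertices of $\Gamma$ commute. Let $\Gamma'$ be the graph on $I\times\{\pm1\}$ in which $(i,\epsilon)$ and $(j,\delta)$ are adjacent exactly when $i$ and $j$ are adjacent in $\Gamma$. Davis and Januszkiewicz (\cite{DavJan}) proved that $A_\Gamma$ is commensurable to $W_{\Gamma'}$. We use this as Kim does.

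\begin{corollary}
If $\Gamma$ is not a join, then $\rank(A_\Gamma)=1$.
\end{corollary}

\begin{proof}
If $|I|=1$, then $A_\Gamma=\mathbb{Z}$. Otherwise the complement of $\Gamma$ is connected and has an edge. Then the complement of $\Gamma'$ is connected, so $W_{\Gamma'}$ is irreducible. Also $A_\Gamma$ contains a non-abelian free group, so $W_{\Gamma'}$ is infinite and not affine. Apply Theorem \ref{cox}.
\end{proof}

\section{Relatively Hyperbolic Groups}\label{sec:rh}

Let $M$ be a compact metrizable space with at least three points. A group $G$ acting on $M$ by homeomorphisms is a \emph{convergence group} if it acts properly discontinuously on the space of distinct triples. Equivalently (\cite[Proposition 1.1]{BowConv}), every sequence of distinct elements has a subsequence $(g_n)$ that \emph{collapses to} some pair $(p,q)\in M\times M$. This means that $g_n\to p$ uniformly on compact subsets of $M\setminus\{q\}$. Taking complements shows that $(g_n^{-1})$ then collapses to $(q,p)$.

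An element is \emph{hyperbolic} if it has infinite order and exactly two fixed points. A subgroup is \emph{parabolic} if it is infinite, fixes a point and has no hyperbolic element. A parabolic subgroup has only one fixed point, and the stabilizer of that point is the maximal parabolic subgroup containing it (\cite{Tuk}, \cite{Bow}).

Like Kim, we use Bowditch's definition (\cite{Bow}). A group $G$ is \emph{hyperbolic relative to} $\mathcal{G}$ if it acts properly discontinuously by isometries on a proper geodesic hyperbolic space $X$, the action on $\partial X$ is a geometrically finite convergence action, and $\mathcal{G}$ is the set of all maximal parabolic subgroups. The members of $\mathcal{G}$ are the \emph{peripheral subgroups}. Geometric finiteness will play no role.

\subsection{Algebraic Rank of Relatively Hyperbolic Groups}

\begin{lemma}\label{pingpong}
Let $G$ be a convergence group on $M$, and let $U,V$ be disjoint open sets with $U\cup V\neq M$. If $x\in G$ satisfies $x(M\setminus V)\subset U$, then $x\in\A_1(G)$.
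\end{lemma}

\begin{proof}
The hypothesis also reads $x^{-1}(M\setminus U)\subset V$. Fix $m\notin U\cup V$. Then $x^nm\in U$ and $x^{-n}m\in V$ for all $n\geq1$. So $x$ has infinite order, and some subsequence $(x^{n_k})$ of its positive powers collapses to a pair $(p,q)$.

Each $z\in C_G(x)$ fixes $p$: choosing $y$ with $y\neq q$ and $zy\neq q$, we get $zp=\lim zx^{n_k}y=\lim x^{n_k}zy=p$. Symmetrically $z$ fixes $q$. In particular $x$ fixes $p$ and $q$, so $m\neq p,q$. Now $p=\lim x^{n_k}m$ lies outside $V$, and hence $p=xp\in U$. Symmetrically $q\in V$. Thus the compact set
\[
K=(M\setminus V)\cap x(M\setminus U)
\]
contains neither $p$ nor $q$.

Let $z\in C_G(x)$. Since $zm\neq p,q$, we have $x^{-n_k}zm\in V$ and $x^{n_k}zm\in U$ for large $k$. So for some $j$ we have $x^{j-1}zm\in V$ and $x^jzm\notin V$, which gives $x^jzm\in K$. Every coset of $\langle x\rangle$ in $C_G(x)$ therefore has a member taking $(p,q,m)$ into the compact set of distinct triples $\{p\}\times\{q\}\times K$. By proper discontinuity there are finitely many cosets.
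\end{proof}

\begin{proposition}\label{conv}
If $G$ is an infinite convergence group on $M$ with no global fixed point, then $r(G)\leq1$.
\end{proposition}

\begin{proof}
By compactness, some finite set $F\subset G$ containing $1$ has no common fixed point. We claim that $Fg$ meets $\A_1(G)$ for all but finitely many $g\in G$. Otherwise the exceptions contain a sequence $(g_n)$ collapsing to some $(p,q)$. Choose $f\in F$ with $fp\neq q$: take $f=1$ if $p\neq q$, and any $f$ moving $p$ if $p=q$. Take disjoint open sets $U\ni fp$ and $V\ni q$ with $U\cup V\neq M$. For large $n$ we have $fg_n(M\setminus V)\subset U$, so $fg_n\in\A_1(G)$ by Lemma \ref{pingpong}. This contradiction proves the claim.

Since $G$ is infinite, $\A_1(G)$ is nonempty. Hence $G$ is covered by the sets $f^{-1}\A_1(G)$ with $f\in F$, together with one more translate for each exception.
\end{proof}

\begin{theorem}\label{relhyp}
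If $G$ is hyperbolic relative to $\mathcal{G}$ and $|\mathcal{G}|\geq2$, then $\rank(G)\leq1$.
\end{theorem}

\begin{proof}
Let $P,Q\in\mathcal{G}$ be distinct. Their fixed points $p,q\in\partial X$ are distinct, and $P$ moves $q$ to a third point, so $|\partial X|\geq3$. Let $T$ have finite index in $G$. The groups $T\cap P$ and $T\cap Q$ are infinite, hence parabolic, so the first fixes only $p$ and the second only $q$. Thus $T$ is an infinite convergence group on $\partial X$ with no global fixed point, and $r(T)\leq1$ by Proposition \ref{conv}.
\end{proof}

\subsection{$\CAT(0)$ Spaces with Isolated Flats}

Let $G$ act geometrically on a $\CAT(0)$ space with isolated flats. As in \cite[Theorem 1.2.3]{HruKle}, we take the invariant family of flats $\mathcal{F}$ so that bounded neighborhoods of distinct members have bounded intersection. In particular, parallel flats are counted once. Hruska and Kleiner (\cite[Theorem 1.2.1 and Sections 3, 4]{HruKle}) proved that the stabilizer of each member of $\mathcal{F}$ acts cocompactly on it, and that $G$ is hyperbolic relative to these stabilizers.

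\begin{corollary}
If $|\mathcal{F}|\geq2$, then $\rank(G)\leq1$.
\end{corollary}

\begin{proof}
Two members of $\mathcal{F}$ with the same stabilizer are at finite Hausdorff distance, and so they coincide. Hence there are at least two peripheral subgroups, and Theorem \ref{relhyp} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} H. Abels, G. A. Margulis and G. A. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995), 1--30.

\bibitem{Bal} W. Ballmann, \emph{Nonpositively curved manifolds of higher rank}, Ann. of Math. 122 (1985), 597--609.

\bibitem{BalEbe} W. Ballmann and P. Eberlein, \emph{Fundamental groups of manifolds of nonpositive curvature}, J. Differential Geom. 25 (1987), 1--22.

\bibitem{Bar} D. A. Barkauskas, \emph{Centralizers in graph products of groups}, J. Algebra 312 (2007), 9--32.

\bibitem{BesFuj} M. Bestvina and K. Fujiwara, \emph{A characterization of higher rank symmetric spaces via bounded cohomology}, Geom. Funct. Anal. 19 (2009), 11--40.

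\bibitem{BowConv} B. H. Bowditch, \emph{Convergence groups and configuration spaces}, in Geometric Group Theory Down Under, de Gruyter, 1999, 23--54.

\bibitem{Bow} B. H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. 22 (2012), 1250016.

\bibitem{BurSpa} K. Burns and R. Spatzier, \emph{Manifolds of nonpositive curvature and their buildings}, Publ. Math. IH\'ES 65 (1987), 35--59.

\bibitem{CapFuj} P.-E. Caprace and K. Fujiwara, \emph{Rank-one isometries of buildings and quasi-morphisms of Kac--Moody groups}, Geom. Funct. Anal. 19 (2010), 1296--1319.

\bibitem{Cum} M. Cumplido, \emph{On the loxodromic actions of Artin--Tits groups}, arXiv:1706.08377.

\bibitem{Dav} M. W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

\bibitem{DavJan} M. W. Davis and T. Januszkiewicz, \emph{Right-angled Artin groups are commensurable with right-angled Coxeter groups}, J. Pure Appl. Algebra 153 (2000), 229--235.

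\bibitem{Gel} T. Gelander, \emph{Convergence groups are not invariably generated}, arXiv:1407.7226.

\bibitem{Hos} T. Hosaka, \emph{Minimality of the boundary of a right-angled Coxeter system}, Proc. Amer. Math. Soc. 137 (2009), 899--910.

\bibitem{HruKle} G. C. Hruska and B. Kleiner, \emph{Hadamard spaces with isolated flats}, Geom. Topol. 9 (2005), 1501--1538.

\bibitem{Kim} R. Kim, \emph{Algebraic rank of $\CAT(0)$ groups}, arXiv:1210.1635.

\bibitem{Kra} D. Krammer, \emph{The conjugacy problem for Coxeter groups}, Groups Geom. Dyn. 3 (2009), 71--171.

\bibitem{PraRag} G. Prasad and M. S. Raghunathan, \emph{Cartan subgroups and lattices in semi-simple groups}, Ann. of Math. 96 (1972), 296--317.

\bibitem{Ser} H. Servatius, \emph{Automorphisms of graph groups}, J. Algebra 126 (1989), 34--60.

\bibitem{Tuk} P. Tukia, \emph{Convergence groups and Gromov's metric hyperbolic spaces}, New Zealand J. Math. 23 (1994), 157--187.

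\bibitem{Yan} W. Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, arXiv:1612.03648.

\end{thebibliography}

\end{document}
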